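\documentclass{amsart}
\usepackage{amssymb}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\G{\mathcal G}
\newcommand\R{\mathcal R}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\A{\mathcal A}
\newcommand\T{\mathcal T}
\newcommand\K{\mathcal K}
\newcommand\N{\mathcal N}
\newcommand\M{\mathcal M}
\newcommand\sC{\mathcal C}
\newcommand\pa{\partial}
\newcommand\HH{\operatorname{HH}}
\newcommand\HC{\operatorname{HC}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\hTr{\widehat{\Tr}}
\newcommand\Res{\operatorname{Res}}
\newcommand\res{\operatorname{res}}
\newcommand\Tot{\operatorname{Tot}}
\newcommand\ad{\operatorname{ad}}
\newtheorem*{Htheorem}{Homology Theorem}
\newtheorem*{Itheorem}{Index Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Homology of pseudodifferential operators]
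{Homology of pseudodifferential operators on manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild and cyclic cohomology of the full algebra of cusp
pseudodifferential operators with Laurent coefficients on a compact manifold
with corners of any codimension, and of every subquotient defined by the
vanishing of kernels or symbols at boundary faces. The same formula holds for
the calculus of every Lie groupoid which is birational to the pair groupoid,
with no condition on its boundary orbits. The answer is the sum of the
relative cohomology groups of the faces of one space, made by gluing the
classifying space of the groupoid to the compactified cotangent bundle. We
also give an index formula with one term for each face.
\end{abstract}
\maketitle

\section*{Introduction}

On a closed manifold the homology of the pseudodifferential algebra is known
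from the work of Wodzicki \cite{W1} and of Brylinski and Getzler \cite{BG}.
Melrose and Nistor \cite{MN} treated the cusp algebra of a manifold with
boundary, together with its natural ideals and quotients, and derived an index
formula. Lauter and Moroianu extended this to the double-edge and fibred cusp
algebras \cite{LM1,LM2}, which also live on manifolds with boundary. In the
presence of corners they studied traces and the index for the cusp algebra
\cite{LM3}. Benameur and Nistor \cite{BN} computed the homology of the algebra
of \emph{complete symbols} for a large class of groupoids over manifolds with
corners. As far as I know, the homology of the operator algebra itself, and
of its ideal of operators of order $-\infty$, has not been determined when
there are corners. We determine it here, for the cusp calculus and for a
general class of calculi at once.

Let $X$ be a compact connected manifold with corners, of dimension $n\ge1$,
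with embedded boundary hypersurfaces $X_1,\dots,X_N$ and defining functions
$x_1,\dots,x_N$. Put $x=x_1\cdots x_N$. Let $\G$ be a Hausdorff, second
countable Lie groupoid with units $X$ which leaves each $X_i$ invariant. Its
range and source maps $r,s$ are locally projections $U\times\RR^n\to U$. A
function or section on $X$ or $\G$ is \emph{Laurent} if it becomes smooth on
multiplication by a power of $x$. We call $\G$ \emph{birational} if:
\begin{enumerate}
\item[(B1)] the anchor $\varrho:A\to TX$ of its Lie algebroid has a Laurent
inverse;
\item[(B2)] near each arrow which is not a unit, the functions $r^*f-s^*f$,
$f\in C^\infty(X)$, generate the unit ideal of the ring of Laurent functions.
\end{enumerate}
Condition (B1) is the hypothesis of \cite{BN}. The two conditions imply that
the interior of $\G$ is the pair groupoid $X^\circ\times X^\circ$.

These conditions hold for the usual blown-up double spaces, once the boundary
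hypersurfaces that miss the diagonal are removed. Indeed, (B2) is trivial
where $r\ne s$. Elsewhere the units are cut out by coordinates such as
$(x-x')/x'$, $(x-x')/x'^2$ and $(y-y')/x'$, which lie in the ideal. Thus the
b-, cusp, scattering, edge and fibred cusp groupoids are birational, as are
the fibred corner groupoids of \cite{DLR}.

Let $\Psi=x^{-\ZZ}\Psi^{\ZZ}(\G)$ be the algebra of classical
pseudodifferential operators on $\G$ \cite{NWX}, of integral order, with
Laurent coefficients and compactly supported kernels. For the cusp groupoid we
also allow $\Psi$ to be the larger algebra with rapidly decreasing kernels,
which is the one used in \cite{MN,LM3}. Write $\R$ for the ideal of operators
of order $-\infty$ and $\Sigma=\Psi/\R$.

Let $\pi:M\to X$ be the radial compactification of $A^*$. Its boundary
hypersurfaces are the cosphere bundle $M_0$, with defining function $x_0$, and
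the $M_i=\pi^{-1}X_i$. Let $B\G$ be the (fat) geometric realization of the
nerve of $\G$. Identify its space of vertices with the zero section, and set
\[
Y=M\cup_XB\G,\qquad Y_0=M_0,\qquad Y_i=M_i\cup B(\G|_{X_i}).
\]
The \emph{faces} of $Y$ and their boundaries are
\[
Y_S=\bigcap_{i\in S}Y_i,\qquad \pa Y_S=\bigcup_{i\notin S}Y_{S\cup\{i\}},
\qquad S\subset\{0,\dots,N\},
\]
with $Y_\emptyset=Y$. The same notation is used for $X$ and $M$. For a union
$Z$ of faces of $Y$, let $\I_Z\subset\Psi$ be the ideal defined by one
condition for each $Y_S\subset Z$. If $0\notin S$, the kernel is flat (that
is, vanishes to infinite order) over $X_S$. If $0\in S$, the complete symbol
is flat on $M_S$. So $\I_\emptyset=\Psi$, $\I_{Y_0}=\R$ and $\I_Y=0$. The six
algebras in the main computation of \cite{MN} are all of the form
$\I_Z/\I_{Z'}$. Using singular cochains with complex coefficients, put
\[
\K(Z)=\bigoplus_S C^*(Y_S\setminus Z,\ \pa Y_S\setminus Z).
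\]

\begin{Htheorem}
Let $\G$ be birational and let $Z\subset Z'$ be unions of faces of $Y$. Then
$\A=\I_Z/\I_{Z'}$ is H-unital and
\[
\HH^q(\A)\simeq H^q\bigl(\ker(\K(Z)\to\K(Z'))\bigr),\qquad
\HC^q(\A)\simeq\bigoplus_{j\ge0}\HH^{q-2j}(\A).
\]
The first isomorphism respects the long exact sequences of triples
$Z\subset Z'\subset Z''$. In particular
\[
\HH^q(\Psi)\simeq\bigoplus_{S\subset\{0,\dots,N\}}H^q(Y_S,\pa Y_S).
\]
\end{Htheorem}

Here homology is formed with completed tensor products, as in \cite{BN}, and
cohomology means its linear dual. The hypothesis (B2) cannot be omitted. For
closed $X$ the groupoid $X\times X\times\ZZ/2$ satisfies (B1), but $\R$ then
has two independent traces while $H^0(B\G)=\CC$.

For the cusp algebra, let $\Delta$ be the simplicial complex of those
$S\subset\{1,\dots,N\}$ with $X_S\neq\emptyset$. The theorem gives
\begin{equation}\label{links}
\HH^q(\R)\simeq\bigoplus_{S\in\Delta}
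\widetilde H^{q-1}(\operatorname{link}_\Delta S).
\end{equation}
When the $X_S$ are connected, the term $S=\emptyset$ is dual to the conormal
homology of Bunke \cite{Bu}, which computes the rational K-theory of the norm
closure of the smoothing ideal \cite{CLV}. If $X$ is a simple polytope with
$f_d$ faces of dimension $d$, the full cusp algebra satisfies
\begin{equation}\label{polytope}
\sum_q\dim\HH_q(\Psi)\,u^q=(1+u^{n-1}+u^n)\sum_{d=0}^nf_du^d.
\end{equation}

The proof rests on a local statement: the algebra of germs of operators at a
point of $M$ has one trace and no higher cohomology. Several ingredients are
borrowed. The map from Hochschild chains to densities on the nerve goes back
to Connes and Moscovici \cite{CM}; see \cite{PPT} for groupoids. The passage
from there to $B\G$ is a degenerate case of Bott's spectral sequence
\cite{Bo,AC}. Classifying spaces occur in a similar way for \'etale groupoids
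\cite{BrN}. H-unitality of groupoid algebras and of their flat ideals, with
algebraic tensor products, was proved by Francis \cite{Fr}. The groups
obtained for symbol algebras are those of \cite{BN}. We prove the local form
needed for gluing by means of the classical Koszul resolution of the Weyl
algebra.

Sections~\ref{S.chain} and~\ref{S.dens} contain preliminaries. The smoothing
ideal is treated in Section~\ref{S.smooth} and the symbols in
Section~\ref{S.symb}. They are combined in Section~\ref{S.glue}, and the proof
of the theorem is completed in Section~\ref{S.flat}. The boundary map and the
formul\ae\ above are discussed in Section~\ref{S.ex}, and the index in
Section~\ref{S.ind}. The appendix deals with rapidly decreasing cusp kernels;
until Section~\ref{S.flat} all kernels have compact support.

\section{Chain spaces and excision}\label{S.chain}

By a \emph{space} we mean the union of an increasing sequence of nuclear
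Fr\'echet spaces $E_j$, its steps, with continuous inclusions. Maps send each
step continuously into a step, and $E\otimes F=\bigcup E_j\hat\otimes F_j$.
In our algebras a step is obtained by bounding the order, the order of the
pole and the support.

To handle germs we use \emph{towers} $E^1\supset E^2\supset\cdots$ of spaces;
a space is a constant tower. A map of towers $E\to F$ is defined on some level
and, for each $k$, maps some $E^l$ to $F^k$. A complex $E'\to E\to E''$ is
\emph{exact} if for each $k$ there is an $l$ such that every cycle in $E^l$
comes from $E'^k$. Tensor products are taken levelwise. The dual $E^*$ is the
direct limit of the linear duals of the $E^l$. Duality preserves exactness.

\begin{lemma}\label{exact}
Tensoring with a tower preserves exactness.
\end{lemma}

\begin{proof}
Take $k,l$ as above, and let $K$ be the closed subspace of cycles in a step
$V$ of $E^l$. It is the union of the images of the Fr\'echet spaces
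$K\times_EE'^k_j$. By the Baire and open mapping theorems one of these maps
onto $K$. If $F$ is a nuclear Fr\'echet space, the cycles in $V\hat\otimes F$
form $K\hat\otimes F$, and $\hat\otimes F$ preserves surjections of
Fr\'echet spaces.
\end{proof}

For a tower $\A$ with an associative product, let $C(\A)$ and $C'(\A)$ be the
complexes $(\A^{\otimes(q+1)})^*$ with differentials dual to $b$ and $b'$.
Let $C_\lambda(\A)$ be the complex of cyclic cochains. There is the usual
periodic exact sequence
\begin{equation}\label{periodic}
0\to C_\lambda\to C\to C'\to C\to C'\to\cdots.
\end{equation}
We call $\A$ \emph{H-unital} if $(\A^{\otimes(q+1)},b')$ is exact. Then
\eqref{periodic} gives Connes' exact sequence. If in addition
$\HC^*\to\HH^*$ is onto, that sequence gives
$\HC^q\simeq\bigoplus_j\HH^{q-2j}$.

If $C'(\A)$ is acyclic, $w$ is a multiplier of $\A$ and $\theta$ is a trace,
then
\begin{equation}\label{multiplier}
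\theta([w,\cdot\,])=0.
\end{equation}
Indeed $\theta(wPP')=\theta(P'wP)=\theta(PP'w)$, so this functional is a
$b'$-cocycle of degree zero.

Call $D''\to D\to D'$, with zero composite, a \emph{fibre sequence} if $D''$
maps quasi-isomorphically to the shifted cone of $D\to D'$. The next lemma is
Wodzicki's excision theorem \cite{W2}. We recall the proof of \cite{GG} (see
also \cite{Me}) to show that it applies to towers.

\begin{lemma}\label{excision}
Let $0\to\J\to\A\to\bar\A\to0$ be exact, with $\J$ H-unital. Then the
restriction $C(\A,\J):=(\J\otimes\A^{\otimes q})^*\to C(\J)$ is a
quasi-isomorphism, and $C(\bar\A)\to C(\A)\to C(\J)$ is a fibre sequence. The
latter also holds for $C'$ and $C_\lambda$.
\end{lemma}

\begin{proof}
Filter $\J\otimes\A^{\otimes q}$ by the subcomplexes
$\J^{\otimes(q-p+1)}\otimes\A^{\otimes p}$. The successive quotients are the
$b'$-complex of $\J$ tensored with $\bar\A\otimes\A^{\otimes(p-1)}$. They are
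exact by Lemma~\ref{exact}, which proves the first claim.

For the second it suffices to compare $\bar\A\otimes\A^{\otimes q}$ with
$\bar\A^{\otimes(q+1)}$. Pass from one to the other through the quotients
$\bar\A\otimes\A^{\otimes(q-p)}\otimes\bar\A^{\otimes p}$. The successive
kernels are $(\bar\A\otimes\A^{\otimes*}\otimes\J,b')$ tensored with
$\bar\A^{\otimes p}$. They are exact by the mirror image of the first
filtration. Both arguments work for $b'$, and \eqref{periodic} then gives the
cyclic case.
\end{proof}

\section{Densities and residues}\label{S.dens}

Let $\M$ be a manifold with corners, not necessarily compact, whose boundary
is the union of hypersurfaces $\M_i$ with defining functions $x_i$. A
\emph{box} is a product of intervals $(a,b)$ and $[0,b)$, relatively compact
in a chart whose boundary coordinates are among the $x_i$. Let $\Omega_k(\M)$
be the space of compactly supported Laurent $k$-vector densities, that is,
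twisted forms of codegree $k$. The exterior derivative makes $\Omega_*(\M)$ a
chain complex.

For a density $\omega\in\Omega_0$ supported where $x_i>0$ for all
$i\notin S$, define by analytic continuation
\[
\Res_S\omega=\Bigl(\prod_{i\in S}\zeta_i\int\omega\prod_{i\in S}
x_i^{\zeta_i}\Bigr)\Big|_{\zeta=0}.
\]
In a box this is the integral over $\M_S$ of the coefficient of
$\prod_{i\in S}x_i^{-1}$. As the leading coefficient of the pole, it does not
depend on the defining functions. Hence it is preserved by integration over
the fibres of maps which are locally projections $U\times\RR^d\to U$.

Let $\T_\M$ be the direct sum over $S$ of the constant sheaves $\CC$ on
$\M_S\setminus\pa\M_S$, extended by zero. All its stalks are one-dimensional,
and its cohomology is computed by $\bigoplus_SC^*(\M_S,\pa\M_S)$.

\begin{lemma}\label{derham}
If a box $U$ meets exactly the $\M_i$ with $i\in S$, the homology of
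$\Omega_*(U)$ is $\CC$, in degree zero, and is detected by $\Res_S$. The
functionals $\Res_S$ make $U\mapsto\Omega_*(U)^*$ a flabby resolution of
$\T_\M$. If $Z=\bigcup_{i\in T}\M_i$, the inclusion of
$\Omega_*(\M\setminus Z)$ in the subcomplex of $\Omega_*(\M)$ flat on $Z$ is
a quasi-isomorphism.
\end{lemma}

\begin{proof}
In one variable the derivative is injective on compactly supported functions.
Its cokernel is detected by the coefficient of $x^{-1}$ for Laurent functions
on $[0,b)$. It is detected by the integral on $(a,b)$, and also for functions
on $[0,b)$ flat at $0$. Take tensor products, using Lemma~\ref{exact}. This
proves the first claim, and the last one for boxes. By partitions of unity
the duals of all these complexes are flabby sheaves on $\M$, and the rest
follows.
\end{proof}

Fix $\psi\in C_c^\infty(0,\infty)$ with $\psi(1)=1$. As in \cite{MN}, we use
the fact that multiplication by $\psi(x/x')$ turns a function flat at $x=0$
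into a smooth function flat at both $x=0$ and $x'=0$.

\begin{lemma}\label{hadamard}
For a box $U$ with coordinates $z_j$ and a space $E$, the Koszul complex of
the functions $z_j-z_j'$ on $C_c^\infty(U\times U)\otimes E$ resolves
$C_c^\infty(U)\otimes E$, by restriction to the diagonal. At any boundary
hypersurface of either factor one may replace smooth by Laurent or by flat.
The restriction is then flat if either factor is flat, and otherwise Laurent.
\end{lemma}

\begin{proof}
By Lemma~\ref{exact} we may take $\dim U=1$. A smooth function vanishing on
the diagonal is uniquely divisible by $z-z'$. By continuity the quotient is
flat on any side on which the function is. Restriction is onto, in the flat
case by use of $\psi$.
\end{proof}

\section{Smoothing ideal}\label{S.smooth}

We write kernels as functions on $X^\circ\times X^\circ$, relative to a smooth
positive density on $X$. By (B1) this does not change the class of Laurent
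kernels on $\G$. For open $U\subset X$, let $\R(U)$ consist of the smoothing
kernels with compact support in $\G|_U$. For $p\in X$, let $\R_p$ be the tower
of smoothing kernels supported in a shrinking basis of neighbourhoods of the
unit $p$.

\begin{lemma}\label{chart}
Let $z$ be local coordinates on $X$ and $V_1,\dots,V_n$ a local frame of $A$.
In the exponential coordinates $(z,v)$ on $\G$ near the units,
$r^*z-s^*z=\Phi(z,v)v$, where the matrix $\Phi$ is smooth and has a Laurent
inverse.
\end{lemma}

\begin{proof}
Let $\phi^u$ be the flow of $\sum v_j\varrho(V_j)$. Then $s(z,v)=z$,
$r(z,v)=\phi^1(z)$ and $\frac d{du}\phi^u(z)=D\phi^u(z)\varrho(z)v$. So we can
take $\Phi=\bigl(\int_0^1D\phi^u(z)\,du\bigr)\varrho(z)$. The first factor is
invertible for small $v$.
\end{proof}

\begin{lemma}\label{section}
The product $\R\otimes\R\to\R$ has a right inverse $\sigma$ which is a map of
left $\R$-modules. It can be chosen so that $\sigma P$ is supported
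arbitrarily near $\{(g,s(g)):g\in\operatorname{supp}P\}$, uniformly for
supports in a compact set. Hence $\R(U)$ and $\R_p$ are H-unital.
\end{lemma}

\begin{proof}
Cover the units by finitely many charts $U_\alpha\times\RR^n$ in which $r$ is
the projection. For $h=(w',v)$ in such a chart put $h_\alpha(w)=(w,v)$. Choose
Laurent functions $\phi_\alpha(w,h)$, compactly supported near
$\{h\text{ is the unit at }w\}$, such that $\sum_\alpha\phi_\alpha(r(h),h)$
has integral one over each fibre of $s$. Set
\[
(\sigma P)(g,h)=\sum_\alpha\phi_\alpha(s(g),h)\,P\bigl(g\,h_\alpha(s(g))\bigr).
\]
This commutes with left convolution. When $s(g)=r(h)$ the last factor is
$P(gh)$, so the product of $\sigma P$ is $P$. Applying $\pm\sigma$ to the last
factor contracts the $b'$-complex.
\end{proof}

Let $\G_q$ be the $q$th space of the nerve, regarded as the manifold of
families $(g_{ij})_{0\le i,j\le q}$ with $g_{ij}g_{jk}=g_{ik}$. It depends
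contravariantly on the finite set $\{0,\dots,q\}$, and its interior is
$(X^\circ)^{q+1}$. Push-forward along the face maps $d_i$ makes
$\Omega_*(\G_\bullet)$ a double complex. On densities, $d_i$ integrates out
the $i$th vertex. Consequently
\begin{equation}\label{tr}
P_0\otimes\dots\otimes P_q\longmapsto
P_0(z_q,z_0)P_1(z_0,z_1)\cdots P_q(z_{q-1},z_q)
\end{equation}
is a chain map $\R^{\otimes(q+1)}\to\Omega_0(\G_q)$ which respects cyclic
permutations. It is the restriction from $\G^{q+1}$ to the composable strings
whose product is a unit.

\begin{proposition}\label{nerve}
The map \eqref{tr} and the inclusion
$\Omega_0(\G_\bullet)\to\Tot\Omega_*(\G_\bullet)$ are quasi-isomorphisms. The
same holds for $\R(U)$ and $\G|_U$, and for the duals of the towers of germs
at $p$.
\end{proposition}

\begin{proof}
Choose a free resolution $F_\bullet$ of $C^\infty(X)$ over the ring
$R=C^\infty(X^2)$, with $F_0=R$. Let the $i$th of $q+1$ copies of $R$ act on
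functions on $\G^{q+1}$ through the $i$th \emph{gap} $(s(g_i),r(g_{i+1}))$,
where $g_{q+1}=g_0$. Using algebraic tensor products for $R$ and $F$, form
\[
D_{q,\bullet}=\R^{\otimes(q+1)}\otimes_{R^{\otimes(q+1)}}
F_\bullet^{\otimes(q+1)}.
\]
This is a direct sum of copies of $\R^{\otimes(q+1)}$, one for each labelling
of the gaps by basis elements of $F_\bullet$. Call a gap \emph{marked} if its
label has positive degree. Let $d_i$ be zero if gap $i$ is marked, and
otherwise the Hochschild face which closes that gap. Closing a gap annihilates
the ideal of the diagonal, so $D$ is a double complex. Its row $D_{\bullet,0}$
is the Hochschild complex.

The other rows are contractible. Let $a$ be the first marked gap, and let
$\sigma_a$ apply $\sigma$ to $P_a$, the new gap being unmarked. Left linearity
gives
\[
d_i\sigma_a=\sigma_{a-1}d_i\ \ (i<a),\qquad d_a\sigma_a=1,\qquad
d_{a+1}\sigma_a=0,\qquad d_{i+1}\sigma_a=\sigma_ad_i\ \ (i>a).
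\]
So $(-1)^a\sigma_a$ is a contraction.

Next we show that the column $D_{q,\bullet}$ resolves $\Omega_0(\G_q)$. It
consists of compactly supported sections of fine sheaves on $\G^{q+1}$, so we
may pass to stalks. The localization of $F_\bullet$ at a point off the
diagonal is contractible. At a point on the diagonal it is homotopy equivalent
to the Koszul complex of $z-z'$. By Lemma~\ref{hadamard} the first $q$ gaps
reduce us to Laurent functions on composable strings. There the last gap gives
the Koszul complex of $r^*z-s^*z$, evaluated at the product
$g=g_0\cdots g_q$. If $g$ is not a unit, this is contractible by (B2). If $g$
is a unit, it is isomorphic by Lemma~\ref{chart} to the Koszul complex of the
coordinates $v_j(g)$, which cut out $\G_q$. This proves the claim for
\eqref{tr}.

For the inclusion we must contract $\Omega_k(\G_\bullet)$ for $k>0$. By (B1)
the derivative of $\G_q\to X^{q+1}$ has a Laurent inverse. So $\Omega_k(\G_q)$
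splits according to the number of vectors carried by each vertex, and $d_i$
vanishes on components in which vertex $i$ carries a vector. Choose a smooth
density $\beta$ along the fibres of $s$, supported near the units, with fibre
integrals one. If $a$ is the first vertex carrying a vector, put
\begin{equation}\label{insert}
(h\omega)(z,z_0,\dots,z_q)=\beta(z,z_a)\,\omega(z_0,\dots,z_q).
\end{equation}
Then $d_0h=1$ and $d_{i+1}h=hd_i$, as required.

The exactness of the columns holds over any open set, and both contractions
can be chosen to enlarge supports as little as we please. So the proof applies
to $\R(U)$ and to germs.
\end{proof}

Let $L(U)\subset\Omega_0((\G|_U)_\bullet)^*$ be the subcomplex of functionals
which are alternating under all permutations of the vertices. Define $L_p$
similarly. By \eqref{tr} these map to \emph{cyclic} cochains. For
$S\subset\{1,\dots,N\}$, let $\Tr_S(P)$ be $\Res_S$ of the restriction of the
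kernel of $P$ to the diagonal.

\begin{proposition}\label{alternating}
The maps $L(U)\to C(\R(U))$ and $L_p\to C(\R_p)$ are quasi-isomorphisms. If
$p\in X_S\setminus\pa X_S$, then $\HH^*(\R_p)=\CC\Tr_S$, in degree zero.
\end{proposition}

\begin{proof}
Alternation is an idempotent chain map on the dual of
$\Tot\Omega_*(\G_\bullet)$. By Lemma~\ref{derham} this double complex has
$E_1^{q,k}=H^k(\G_q;\T)$, which is a functor of the finite set
$\{0,\dots,q\}$. For any such functor, alternation is homotopic to the
identity, by the natural homotopy between ordered and oriented chains of a
simplex. So it is the identity on $E_2$. It is therefore invertible on
cohomology and, being idempotent, is the identity there. The first claim now
follows from Proposition~\ref{nerve}. For germs, $E_1$ is the constant
cosimplicial space $\CC\Res_S$, in degree $k=0$.
\end{proof}

\section{Complete symbols}\label{S.symb}

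For $T\subset\{1,\dots,N\}$ put $Z_T=\bigcup_{i\in T}X_i$. For open
$W\subset M_0$, let $\Sigma_T(W)$ be the ideal of symbols which have compact
support in $W$ and are flat over $Z_T$. We omit $T$ when it is empty.

Fourier transformation along the fibres of $s$ gives a quantization which is
right $C^\infty(X)$-linear. The fibres of $r$ give one which is left linear.
In $\Sigma\otimes\Sigma$ we use the former for the first factor and the latter
for the second. The inner actions of $C^\infty(X)$ are then pointwise
multiplications.

\begin{lemma}\label{flabby}
$\Sigma_T(W)$ is H-unital, and $W\mapsto C(\Sigma,\Sigma_T(W))$ is a complex
of flabby sheaves on $M_0$.
\end{lemma}

\begin{proof}
Given a compact subset of $W$, choose $e\in\Sigma(W)$ equal to $1$ near it.
For $a$ supported in that set, put
$\sigma a=\prod_{i\in T}\psi(x_i/x_i')\cdot(a\otimes e)$. Then $\sigma$ is
left linear and the product of $\sigma a$ is $a$. This is clear for $a$
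supported away from $Z_T$, and follows in general by density. So every
$b'$-cycle is a boundary. The second claim follows from partitions of unity.
\end{proof}

Let $U$ be a box with coordinates $z_j$. Take a frame $V_j$ of $A$ near
$\overline U$, with fibre coordinates $\xi_j$ on $A^*$. On $\xi_n>0$ put
$t=\xi_n$ and $\omega_j=\xi_j/t$ for $j<n$. Let $\Gamma$ be an open cube in
the $\omega_j$. The sets $W=U\times\Gamma$ form a basis for $M_0$. We denote
Wodzicki's residue density by $\res$.

\begin{proposition}\label{symbols}
Let $W=U\times\Gamma$, and let $S$ be the set of $i\notin T$ such that $X_i$
meets $U$.
\begin{enumerate}
\item $\HH^q(\Sigma_T(W))$ is one-dimensional for $q=0,1$ and zero otherwise.
The traces are the multiples of $\Tr_{S\cup\{0\}}:=\Res_S\circ\res$.
\item The inclusion $\Sigma((U\setminus Z_T)\times\Gamma)\to\Sigma_T(W)$
induces an isomorphism on $\HH^*$.
\item If $T=\emptyset$, there are operators $P_j$ with symbols in $\Sigma(W)$,
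supported in $\G|_U$ and arbitrarily near the units, such that
$\sum[z_j,P_j]$ is smoothing and $\Tr_S\sum[z_j,P_j]\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\A=\Sigma_T(W)$. By (B1) the generators $w=z_j,\pa_j$ of the Weyl
algebra are multipliers of $\A$.

\emph{Step 1. The Koszul complex of the $2n$ commuting operators
$a\otimes a'\mapsto a\otimes wa'-aw\otimes a'$ on $\A\otimes\A$ resolves $\A$,
through the product.}

Let $\A_0\subset\A$ consist of the symbols without poles, so that
$\A\otimes\A=\bigcup_m x^{-m}\A_0\otimes\A_0x^{-m}$. By
Lemma~\ref{hadamard}, the Koszul complex of the $z_j$ on $\A_0\otimes\A_0$
resolves the space $\N_0$ of series
\[
f=\sum_{k,l}f_{kl}(z,\omega,\omega')\,t^kt'^l .
\]
Here $k$ and $l$ are bounded above, and the coefficients are smooth, flat on
$Z_T$, and supported in one compact subset of $U\times\Gamma^2$. On
$\A\otimes\A$ it resolves $\N=\varinjlim x^{-m}\N_0x^{-m}$.

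Laurent functions of $z$ act on $\N$ between the two factors, and the
operators given by $w=\pa_j$ form a flat connection $\nabla$. The remaining
Koszul complex is its de Rham complex. By (B1) we may write this in the basis
$\iota_{V_{j_1}}\cdots\iota_{V_{j_p}}dz$ of the Laurent forms. The $V_j$ have
smooth divergences and structure functions. So the entries of the differential
are the operators
\[
a\otimes a'\longmapsto\pm(a\otimes V_ja'-aV_j\otimes a')
\]
plus smooth functions of $z$. These preserve $\N_0$ and commute with the outer
powers of $x$. It therefore suffices to prove that the complex
$\N_0\otimes\Lambda^*\CC^n\to\A_0\to0$ is exact.

Write its differential as $d=d_0+\delta$. Here $d_0$ is the Koszul
differential of the functions $\sqrt{-1}(\xi'_j-\xi_j)$, followed at the end
by restriction to $\xi'=\xi$. By the symbol calculus $\delta$ does not
increase supports. Between the Koszul terms it raises neither $k$ nor $l$. At
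the end it sends $f_{kl}t^kt'^l$ to a symbol of order less than $k+l$.

Take compact cubes $K\subset\operatorname{int}K'$ in $\Gamma$, and consider
the subcomplex with $\omega\in K$ and $\omega'\in K'$. Every cycle lies in
such a subcomplex. Since
$\xi_j-\xi_j'=t(\omega_j-\omega'_j)+\omega'_j(t-t')$, a change of basis turns
$d_0$ into the Koszul differential of $t(\omega_j-\omega_j')$ and $t-t'$. This
has a contraction $h$, the tensor product of the one-variable contractions
\[
f\mapsto\frac{f-\chi_j(\omega_j')f|_{\omega_j'=\omega_j}}
{t(\omega_j-\omega_j')},\qquad
f\mapsto\frac{f-f|_{t'=t}}{t-t'}.
\]
On $\A_0$ it is $a\mapsto a\prod\chi_j(\omega'_j)$. Here $\chi_j$ equals $1$
on the $j$th side of $K$ and is supported in the $j$th side of $K'$.

The quotient $t^k(t'^l-t^l)/(t-t')$ is a finite sum of monomials
$\pm t^{k'}t'^{l'}$ with
\[
k'+l'=k+l-1,\qquad k'\le\max(k,k+l),\qquad l'\le\max(l,0).
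\]
So for $m\ge0$ both $h$ and $\delta$ preserve the condition
$\max(k,l,k+l)\le m$, which on $\A_0$ is read as order at most $m$. Under this
condition there are finitely many monomials of each total order. Moreover
$\delta h+h\delta$ lowers the total order. Hence its Neumann series converges,
and the null-homotopic chain map $dh+hd=1+\delta h+h\delta$ is bijective. The
complex is therefore exact.

\emph{Step 2. $\HH_*(\A)$ is the Koszul homology of the operators $\ad w$ on
$\A$.}

On $\Lambda^*\CC^{2n}\otimes\A\otimes\A^{\otimes q}\otimes\A$ consider $b'$
and the Koszul differential of the operators
$a\otimes\dots\otimes a'\mapsto wa\otimes\dots\otimes a'
-a\otimes\dots\otimes a'w$. These commute. By H-unitality, the $b'$-homology
is the Koszul complex of the $\ad w$. By Step~1 and Lemma~\ref{exact}, the
homology in the other direction is the Hochschild complex, through
$a\otimes c\otimes a'\mapsto a'a\otimes c$.

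\emph{Step 3. Computation of the Koszul homology.}

The operator $\ad z_j$ multiplies kernels by $r^*z_j-s^*z_j$. By
Lemma~\ref{chart}, the Koszul complex of these $n$ operators is isomorphic to
that of the $v_j$. After Fourier transformation it is the de Rham complex in
$\xi$. This is the tensor product of the functions of $z$, the compactly
supported de Rham complex of $\Gamma$, and
$\CC((t^{-1}))\to\CC((t^{-1}))dt$. The last factor has cohomology spanned by
$dt/t$ and $1$. So there is Koszul homology only in degrees $0$ and $1$.

In each of these degrees the homology is isomorphic to the space of densities
in $\Omega_0(U)$ flat on $Z_T$. In degree $0$ the isomorphism integrates the
term of order $-n$ over the sphere, and so it is $\res$. In degree $1$ it is
the flux at infinity of a closed $(n-1)$-form in $\xi$. By Stokes' theorem and
Fourier inversion this is, up to a non-zero constant,
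\[
(P_1,\dots,P_n)\longmapsto\Bigl(\sum[z_j,P_j]\Bigr)\Big|_{\text{diagonal}},
\]
where the $P_j$ are operators representing a cycle, so that the sum is
smoothing. Both maps carry $\ad\pa_j$ to $\pa_j$, as one sees in coordinates
over the interior.

Thus the operators $\ad\pa_j$ induce two copies of the subcomplex of
$\Omega_*(U)$ flat on $Z_T$. Lemma~\ref{derham} now gives the dimensions in
(1), and also (3). It gives (2) because all the identifications commute with
the inclusion. Finally $\A/\sum_w[w,\A]$ is detected by $\Res_S\circ\res$, so
\eqref{multiplier} identifies the trace.
\end{proof}

\section{Gluing}\label{S.glue}

For open $W\subset M$, let $\Psi(W)$ consist of the operators with compact
support in $\G|_{\pi W}$ and symbol in $\Sigma(W\cap M_0)$. There is an exact
sequence
\begin{equation}\label{local}
0\to\R(\pi W)\to\Psi(W)\to\Sigma(W\cap M_0)\to0.
\end{equation}
Requiring in addition that kernels be supported in a shrinking basis of
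neighbourhoods of $X$ in $\G$ turns this into an exact sequence of towers of
algebras. Their Hochschild cochains are presheaves in $W$. Let $\sC_\R$,
$\sC_\Psi$ and $\sC_\Sigma$ be the associated complexes of sheaves on $M$.
Their stalks at $m$ are the cochains of an exact sequence of towers
\[
0\to\R_{\pi(m)}\to\Psi_m\to\Sigma_m\to0 .
\]
In the same way the alternating cochains give a complex of sheaves
$\mathcal L$ on $M$, with stalks $L_{\pi(m)}$.

For $S\subset\{0,\dots,N\}$ the trace $\Tr_S$ is a section of $\sC^0_\Psi$
over $\{x_i>0,\ i\notin S\}$, supported on $M_S$. These sections define a map
$\T_M\to\sC_\Psi$ with values in cyclic cocycles.

\begin{lemma}\label{poincare}
The map $\T_M\to\sC_\Psi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Off $M_0$ this is Proposition~\ref{alternating}. Let $m\in M_0$ and
$p=\pi(m)\in X_S\setminus\pa X_S$. By Lemma~\ref{excision} and
Propositions~\ref{alternating} and~\ref{symbols}, $\HH^q(\Psi_m)=0$ for $q>1$,
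and
\[
0\to\CC\Tr_{S\cup\{0\}}\to\HH^0(\Psi_m)\to\CC\Tr_S\to\HH^1(\Sigma_m)
\to\HH^1(\Psi_m)\to0
\]
is exact, with $\dim\HH^1(\Sigma_m)\le1$. Also $C'(\Psi_m)$ is acyclic. By
\eqref{multiplier} and Proposition~\ref{symbols}(3), $\Tr_S$ does not extend
to a trace on $\Psi_m$. So the connecting map is bijective.
\end{proof}

\begin{proposition}\label{global}
Let $Z$ be a union of faces of $Y$ and $O=M\setminus Z$. After inverting
quasi-isomorphisms there is a map $\K(Z)\to C_\lambda(\Psi(O))$ whose
composite with the inclusion in $C(\Psi(O))$ is a quasi-isomorphism. It is
given by a chain of maps of complexes, all natural in $Z$.
\end{proposition}

\begin{proof}
Put $U=\pi O$. Write $R\Gamma$ for sections over $O$ of the Godement
resolution, and $[D_1\to D_0\leftarrow D_2]$ for the shifted cone of the
difference $D_1\oplus D_2\to D_0$. Restriction of cochains gives a commutative
diagram
\[
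\begin{array}{ccccc}
C(\Sigma(O\cap M_0))&\to&C(\Psi(O))&\to&C(\R(U))\\
\downarrow&&\downarrow&&\downarrow\\
R\Gamma\sC_\Sigma&\to&R\Gamma\sC_\Psi&\to&R\Gamma\sC_\R .
\end{array}
\]
Both rows are fibre sequences, by Lemma~\ref{excision} applied to
\eqref{local} and to the stalks. The left vertical map is a quasi-isomorphism
by Lemmas~\ref{excision} and~\ref{flabby}. Hence
\begin{equation}\label{square}
C(\Psi(O))\longrightarrow
[\,C(\R(U))\to R\Gamma\sC_\R\leftarrow R\Gamma\sC_\Psi\,]
\end{equation}
is a quasi-isomorphism. With $C'$ in place of $C$ all the terms are acyclic.
By \eqref{periodic}, the cyclic analogue of \eqref{square} is then a
quasi-isomorphism too.

The composite $\T_M\to\sC_\Psi\to\sC_\R$ factors through $\mathcal L^0$. So
the complex
\begin{equation}\label{model}
[\,L(U)\to R\Gamma\mathcal L\leftarrow R\Gamma\T_M\,]
\end{equation}
maps to the cyclic analogue of the right side of \eqref{square}. Its map to
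the right side itself is a quasi-isomorphism, by
Proposition~\ref{alternating} and Lemma~\ref{poincare}.

It remains to identify \eqref{model}. In its first two terms use the
quasi-isomorphisms
\[
L\longrightarrow\Omega_0(\G_\bullet)^*\longleftarrow
(\Tot\Omega_*(\G_\bullet))^*.
\]
They are compatible with the map from $\T_M$, since $\Res_S$ is a cocycle of
bidegree $(0,0)$. Then restrict the middle term to $\G_0=X$. By the
computation of stalks in Proposition~\ref{alternating} this is a
quasi-isomorphism, onto a resolution of $\pi^{-1}\T_X$. Finally restrict it to
the zero section $U$, onto which $O$ retracts along the fibres. The result is
\[
[\,R\Gamma((\G|_U)_\bullet;\T)\to R\Gamma(U;\T_X)\leftarrow R\Gamma(O;\T_M)\,],
\]
where both maps are restrictions to $U$. The cochains of a simplicial space
compute the cohomology of its realization \cite{Se}. Thus, for each $S$, this
is the Mayer--Vietoris complex of the pair
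$(Y_S\setminus Z,\pa Y_S\setminus Z)$ for the decomposition
$Y\setminus Z=B(\G|_U)\cup_UO$.
\end{proof}

\section{Boundary ideals}\label{S.flat}

We now pass from support conditions to vanishing of infinite order.

\begin{proposition}\label{flat}
$\I_Z$ is H-unital, and the inclusion $\Psi(M\setminus Z)\to\I_Z$ induces
isomorphisms on Hochschild and cyclic cohomology.
\end{proposition}

\begin{proof}
By \eqref{periodic}, Lemma~\ref{excision} and the five lemma, it suffices to
treat Hochschild cohomology, and to do so separately for smoothing kernels and
for symbols. So let $Z\ne X$ now be a union of faces of $X$. Let $\J_Z$ be the
ideal of elements of $\R$, or of $\Sigma$, which are flat over $Z$. We compare
it with the algebra of elements compactly supported over $X\setminus Z$.

Suppose first that $Z=Z_T$. For symbols, Proposition~\ref{symbols}(2) gives a
quasi-isomorphism of the complexes of flabby sheaves in Lemma~\ref{flabby},
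and hence of their global sections. For smoothing kernels, multiply
$\phi_\alpha(w,h)$ in Lemma~\ref{section} by
$\prod_{i\in T}\psi(x_i(w)/x_i(r(h)))$. The resulting $\sigma$ maps $\J_Z$ to
$\J_Z\otimes\J_Z$, so $\J_Z$ is H-unital. With this $\sigma$ and the flat case
of Lemma~\ref{hadamard}, the proof of Proposition~\ref{nerve} applies. It
identifies the Hochschild complex with the part of
$\Tot\Omega_*(\G_\bullet)$ flat over $Z$. The last assertion of
Lemma~\ref{derham} completes this case. Rapidly decreasing cusp kernels are
covered by Lemma~\ref{rapid} in the appendix.

A general $Z$ is an intersection of sets $Z_T$, and we use induction on their
number. For unions of faces $Z,Z'$ we have
\[
\J_Z\cap\J_{Z'}=\J_{Z\cup Z'},\qquad \J_Z+\J_{Z'}=\J_{Z\cap Z'}.
\]
To see the second equality, take regularized distances $d_Z$, $d_{Z'}$ and
note that $d_{Z\cap Z'}\le C(d_Z+d_{Z'})$. So a cutoff function of
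$d_Z/d_{Z'}$ has derivatives bounded by powers of $1/d_{Z\cap Z'}$, and it
splits any function flat on $Z\cap Z'$. If $Z'=Z_T$ and $Z$ is an intersection
of $k$ sets of that form, then so is $Z\cup Z'$. Since
$\J_{Z\cap Z'}/\J_{Z'}=\J_Z/\J_{Z\cup Z'}$, Lemma~\ref{excision} shows that
$\J_{Z\cap Z'}$ is H-unital. The first assertion of that lemma gives a
Mayer--Vietoris sequence for these four ideals. There is one for the compactly
supported algebras as well, and the five lemma finishes the induction.
\end{proof}

\begin{proof}[Proof of the Homology Theorem]
By Propositions~\ref{global} and~\ref{flat} there is a quasi-isomorphism
$\K(Z)\simeq C(\I_Z)$, natural in $Z$, which factors through
$C_\lambda(\I_Z)$. Take the shifted cones of the restrictions from $Z$ to
$Z'$, and apply Lemma~\ref{excision}. This shows that $\A=\I_Z/\I_{Z'}$ is
H-unital, computes $\HH^*(\A)$ compatibly with the exact sequences, and shows
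that $\HC^*(\A)\to\HH^*(\A)$ is onto. The formula for $\HC^*$ follows from
Connes' sequence.
\end{proof}

\section{Boundary map and examples}\label{S.ex}

In this section $S\subset\{1,\dots,N\}$. Write $B_S=B(\G|_{X_S})$, and let
$M_{S0}=M_{S\cup\{0\}}$ be the cosphere bundle over $X_S$. On a closed
manifold the connecting map of the symbol sequence sends the trace to the
index cocycle. In general it has the following description in all degrees.

\begin{corollary}\label{boundary}
For every birational groupoid,
\begin{gather*}
\HH^q(\R)\simeq\bigoplus_SH^q(B_S,\pa B_S),\\
\HH^q(\Sigma)\simeq\bigoplus_S\bigl(H^q(M_{S0},\pa M_{S0})\oplus
H^{q-1}(M_{S0},\pa M_{S0})\bigr).
\end{gather*}
The connecting map $\HH^q(\R)\to\HH^{q+1}(\Sigma)$ is, up to sign, the sum of
the pull-backs along $M_{S0}\to X_S\to B_S$.
\end{corollary}

\begin{proof}
Apply the theorem to $\emptyset\subset Y_0\subset Y$. The pair
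$(Y_S\setminus Y_0,\pa Y_S\setminus Y_0)$ retracts onto $(B_S,\pa B_S)$, and
$Y_S$ is the mapping cylinder of $M_{S0}\to B_S$.
\end{proof}

\begin{corollary}
Formul\ae\ \eqref{links} and \eqref{polytope} hold for the cusp algebra.
\end{corollary}

\begin{proof}
A manifold with corners is homotopy equivalent to its interior. Applying this
to each space of the nerve, $B_S$ has the cohomology of the classifying space
of $\G$ over $X_S\setminus\pa X_S$. That groupoid is a pair groupoid times
$\RR^S$, so $B_S$ is acyclic whenever it is non-empty. The cover of $\pa B_S$
by the $B_{S\cup\{i\}}$ has nerve $\operatorname{link}_\Delta S$. This gives
\eqref{links}, with the convention $\widetilde H^{-1}(\emptyset)=\CC$.

For a simple polytope each non-empty $X_S$ is contractible as well. By
Mayer--Vietoris, $Y$ may then be replaced by $M$. If $\dim X_S=d$, then $M_S$
is a ball of dimension $d+n$ and $M_{S0}=X_S\times\mathbb S^{n-1}$. These
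contribute $u^{d+n}$ and $u^d(1+u^{n-1})$.
\end{proof}

If $N=1$, then $B\G$ and $B_{\{1\}}$ are acyclic for the cusp groupoid, and we
recover the Hochschild groups of \cite{MN}. For the edge and fibred cusp
groupoids of a fibration $\pa X\to D$, the space $B_{\{1\}}$ has the
cohomology of $D$. Therefore
$\HH^q(\R)\simeq H^q(D)\oplus\widetilde H^{q-1}(D)$ in both cases.

\section{Index formula}\label{S.ind}

The regularization used in \cite{MN}, and in \cite{LM3} for cusp operators
with corners, carries over to all these algebras. Let $Q(\zeta_0)$ be a
holomorphic family of elliptic operators of order $-\zeta_0$ with $Q(0)=1$,
for instance a quantization of $(1+|\xi|^2)^{-\zeta_0/2}$. Choose a
holomorphic parametrix $\widetilde Q(\zeta_0)$ with $\widetilde Q(0)=1$. Put
$x^\zeta=\prod_{i\ge1}x_i^{\zeta_i}$.

For $P\in\Psi$ and all $\operatorname{Re}\zeta_i$ large, $\Tr(x^\zeta QP)$ is
the integral over $M$ of $x_0^{\zeta_0}x^\zeta$ times a holomorphic family of
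Laurent densities. So $\zeta_0\cdots\zeta_N\Tr(x^\zeta QP)$ continues
holomorphically to a neighbourhood of $0$. For $S\subset\{0,\dots,N\}$, let
$\hTr_S(P)$ be the coefficient of $\prod_{i\notin S}\zeta_i$ in its Taylor
series. This involves only the iterated residue at $M_S$, so it vanishes on
$\I_{Y_S}$. Define
\[
P(\zeta)=\widetilde Qx^{-\zeta}Px^\zeta Q,\qquad
D_SP=\Bigl(\prod_{i\in S}\pa_{\zeta_i}\Bigr)P(\zeta)\Big|_{\zeta=0}\in\Psi .
\]
For example, $D_{\{i\}}P=[P,\log x_i]$ for $i\ge1$.

\begin{Itheorem}
If a matrix $P$ over $\Psi$ has an inverse $P'$ modulo $\I_{\pa Y}$, then its
index on smooth functions flat at $\pa X$ is
\[
\operatorname{Ind}P=-\sum_{S\ne\emptyset}\hTr_S\bigl((D_SP)P'\bigr).
\]
The term indexed by $S$ depends only on the class of $P$ modulo $\I_{Y_S}$.
\end{Itheorem}

\begin{proof}
By (B1), elements of $\I_{\pa Y}$ have smooth kernels on $X^2$ which are flat
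at the boundary. So $P$ is Fredholm, and Fedosov's formula gives
$\operatorname{Ind}P=\Tr[P,P']=\hTr_\emptyset[P,P']$. Write
$1=Q\widetilde Q+\zeta_0K$, with $K$ holomorphic and smoothing. The trace
property for large $\operatorname{Re}\zeta$ gives
\[
\Tr(x^\zeta Q[P,P'])=\Tr\bigl(x^\zeta Q\,(P-P(\zeta))P'\bigr)
-\zeta_0\Tr(x^\zeta Kx^{-\zeta}Px^\zeta QP').
\]
Multiply by $\zeta_0\cdots\zeta_N$ and take the coefficient of this monomial.
The last trace has no pole in $\zeta_0$, so it does not contribute. Leibniz'
rule gives the formula. The final assertion holds because $D_S$ preserves
$\I_{Y_S}$.
\end{proof}

\appendix
\section{Cusp calculus}

The cusp groupoid is
\[
\G=\{(z,z',\tau)\in X^2\times\RR^N:\ x_i(z)-x_i(z')=\tau_i\,x_i(z)x_i(z')
\text{ for all }i\},
\]
with $\tau$ additive under composition. It is the cusp double space without
the boundary hypersurfaces that miss the diagonal. Since
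$\tau_i=1/x_i(z')-1/x_i(z)$, it satisfies (B2). Likewise
$\G_q\subset X^{q+1}\times\RR^{Nq}$. A function or form on $\G_q$ is
\emph{rapidly decreasing} if it is the restriction of one which is smooth on
$X^{q+1}$ and Schwartz on $\RR^{Nq}$. For $q=1$ this means flatness at the
removed hypersurfaces. The cusp algebra is obtained from the compactly
supported one by enlarging $\R$ to all rapidly decreasing Laurent kernels. The
symbol algebra does not change.

\begin{lemma}\label{rapid}
Let $\J$ be the algebra of rapidly decreasing Laurent kernels flat over
$Z_T$. Then $\J$ is H-unital, and $\R(X\setminus Z_T)\to\J$ induces an
isomorphism on Hochschild homology.
\end{lemma}

\begin{proof}
Confine the vertices of $\G_q$ to small boxes, and single out one vertex
$z\in U$. For each other vertex $z'$, use its interior coordinates, and use
$1/x_i(z')-1/x_i(z)$ in place of each boundary coordinate $x_i(z')$. In these
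coordinates the functions concerned lie in the model space
$\mathcal O(U)\otimes\mathcal S(\RR^{nq})$. Here $\mathcal O(U)$ consists of
the compactly supported functions which are Laurent at those $X_i$,
$i\notin T$, that meet all the boxes, and flat at the others. Cutoffs in the
other vertices have derivatives of polynomial growth, so they are multipliers
of the model space. They map it into the functions concerned.

We check the proof of Proposition~\ref{nerve}. The section $\sigma$, modified
as in Proposition~\ref{flat}, and the homotopy \eqref{insert} change $\tau$ by
bounded amounts. So they preserve rapid decrease, and in particular $\J$ is
H-unital. Exactness of the columns can be tested locally on the space
$X^{2q+2}$ of endpoints. The Koszul differentials commute with cutoffs, so it
can be tested in the model spaces. For each of the first $q$ gaps, single out
the two vertices at that gap and apply Lemma~\ref{hadamard}. At the last gap
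$x_i-x_i'$ is $\tau_i$ times an invertible multiplier, and we obtain the
Koszul complex of $n$ linear coordinates on the Schwartz factor. Thus the
Hochschild complex of $\J$ is quasi-isomorphic to the total complex of rapidly
decreasing Laurent twisted forms on $\G_\bullet$, flat over $Z_T$.

It remains to compare these with compactly supported forms on each $\G_q$.
Choose a vector field $V$ on $X$ with $Vx_i=-x_i$ near $X_i$, for every $i$.
Then $V(1/x_i)-1/x_i$ is smooth. So the diagonal action of $V$ extends to
$X^{q+1}\times\RR^{Nq}$, tangent to $\G_q$, with $V\tau-\tau$ a smooth
function on $X^{q+1}$. Its flow $\phi^u$ is affine in $\tau$, and
$|\tau\circ\phi^u|\ge e^{u/2}|\tau|$ for $|\tau|$ large and $u\ge0$. Each
derivative of its coefficients, and of $x/(x\circ\phi^u)$, grows at most
exponentially in $u$. Hence
\[
\omega\longmapsto-\int_0^\infty\iota_V(\phi^u)^*\omega\,du
\]
converges for large $|\tau|$ and preserves rapid decrease, pole order and
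flatness. It contracts the complex of rapidly decreasing forms modulo
compactly supported ones. Lemma~\ref{derham} now completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} C. Arias Abad and M. Crainic, \emph{Representations up to
homotopy and Bott's spectral sequence for Lie groupoids}, Adv. Math.
\textbf{248} (2013).
\bibitem{BN} M.-T. Benameur and V. Nistor, \emph{Homology of complete symbols
and non-commutative geometry}, arXiv:math/0008131.
\bibitem{Bo} R. Bott, \emph{On the Chern--Weil homomorphism and the continuous
cohomology of Lie groups}, Adv. Math. \textbf{11} (1973).
\bibitem{BG} J.-L. Brylinski and E. Getzler, \emph{The homology of algebras of
pseudo-differential symbols and the noncommutative residue}, K-Theory
\textbf{1} (1987).
\bibitem{BrN} J.-L. Brylinski and V. Nistor, \emph{Cyclic cohomology of
\'etale groupoids}, K-Theory \textbf{8} (1994).
\bibitem{Bu} U. Bunke, \emph{Index theory, eta forms, and Deligne cohomology},
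Mem. Amer. Math. Soc. \textbf{198} (2009).
\bibitem{CLV} P. Carrillo Rouse, J.-M. Lescure and M. Vel\'asquez, \emph{On
Fredholm boundary conditions on manifolds with corners I}, Ann. K-Theory
\textbf{6} (2021).
\bibitem{CM} A. Connes and H. Moscovici, \emph{Cyclic cohomology, the Novikov
conjecture and hyperbolic groups}, Topology \textbf{29} (1990).
\bibitem{DLR} C. Debord, J.-M. Lescure and F. Rochon, \emph{Pseudodifferential
operators on manifolds with fibred corners}, arXiv:1112.4575.
\bibitem{Fr} M. Francis, \emph{H-unitality of smooth groupoid algebras},
arXiv:2307.00232.
\bibitem{GG} J. A. Guccione and J. J. Guccione, \emph{The theorem of excision
for Hochschild and cyclic homology}, J. Pure Appl. Algebra \textbf{106}
(1996).
\bibitem{LM1} R. Lauter and S. Moroianu, \emph{Homology of pseudo-differential
operators on manifolds with fibered boundaries}, J. Reine Angew. Math.
\textbf{547} (2002).
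\bibitem{LM2} R. Lauter and S. Moroianu, \emph{Homology of pseudodifferential
operators on manifolds with fibered cusps}, Trans. Amer. Math. Soc.
\textbf{355} (2003), 3009--3046.
\bibitem{LM3} R. Lauter and S. Moroianu, \emph{The index of cusp operators on
manifolds with corners}, Ann. Global Anal. Geom. \textbf{21} (2002).
\bibitem{MN} R. Melrose and V. Nistor, \emph{Homology of pseudodifferential
operators I. Manifolds with boundary}, arXiv:funct-an/9606005.
\bibitem{Me} R. Meyer, \emph{Excision in Hochschild and cyclic homology
without continuous linear sections}, arXiv:0912.3729.
\bibitem{NWX} V. Nistor, A. Weinstein and P. Xu, \emph{Pseudodifferential
operators on differential groupoids}, Pacific J. Math. \textbf{189} (1999),
117--152.
\bibitem{PPT} M. Pflaum, H. Posthuma and X. Tang, \emph{The localized
longitudinal index theorem for Lie groupoids and the van Est map}, Adv. Math.
\textbf{270} (2015).
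\bibitem{Se} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ.
Math. IH\'ES \textbf{34} (1968).
\bibitem{W1} M. Wodzicki, \emph{Cyclic homology of pseudodifferential
operators and noncommutative Euler class}, C. R. Acad. Sci. Paris S\'er. I
\textbf{306} (1988).
\bibitem{W2} M. Wodzicki, \emph{Excision in cyclic homology and in rational
algebraic K-theory}, Ann. of Math. \textbf{129} (1989).
\end{thebibliography}

\end{document}
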